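\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\usepackage{fullpage}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathbb M}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma_\xi}
\newcommand{\gopt}{\gamma_{\xi,\mathsf{opt}}}
\newcommand{\ol}{\overline}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Short proofs for optimal stationary markings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B{\l}aszczyszyn and Hirsch introduced two notions of optimality for stationary markings of a point process, one based on the mean score per unit volume and one on changes of finitely many marks. They proved that intensity-optimal markings exist under tightness conditions, and that the two notions agree under stabilization conditions. We give short, self-contained proofs of their existence theorem and of both directions of the equivalence. The arguments use neither convergence of Palm distributions, nor Mat\'ern-type thinnings, nor covariant orderings of the points. They also show that local optimality implies intensity-optimality without any moment condition on the stabilizing radii.
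\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the choice of the best marks for the points of a stationary point process, where each point earns a score that may depend on all the marks. A guiding example is to retain non-overlapping grains of a germ-grain process so as to cover as much space as possible. Hirsch and Last \cite{thinning} studied this example, and B{\l}aszczyszyn and Hirsch \cite{BH} developed the general theory. A stationary marking is
\begin{itemize}
\item \emph{intensity-optimal} if no other stationary marking has a larger expected score per unit volume;
\item \emph{locally optimal} if no change of finitely many marks raises the total score.
\end{itemize}
The main results of \cite{BH}, Theorems 2.1--2.3, are the existence of intensity-optimal markings and the two implications between these notions. We reprove all three, with the following simplifications.
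\begin{enumerate}
\item \emph{Existence.} The proof in \cite{BH} takes a vague limit, identifies its projection through Laplace functionals, and needs a separate theorem on convergence of Palm distributions. We list the points by their distance from the origin and take the limit of the lists. Then no point can be lost, and Fatou's lemma finishes the proof.
\item \emph{From intensity- to local optimality.} In \cite{BH}, improvements are selected by a Mat\'ern-type thinning of twice-iterated influence domains. Their effects are added up by mass transport, along a covariant ordering of the points taken from \cite{timar}. We make at most one improvement in each cell of a fixed grid. The cells keep the improvements apart, and only finitely many are ever added up.
\item \emph{From local to intensity-optimality.} In \cite{BH}, a competing marking is pasted into a large cube, and a boundary layer of random width is controlled by H\"older's inequality. We paste only those marks whose stabilizing radius is below a fixed threshold. The layer then has deterministic width and there is nothing to estimate.
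\end{enumerate}
The last change also strengthens the theorem. All moment conditions on the radii disappear, and with a neutral mark no majorant is needed either.

The overall plan is that of \cite{thinning,BH}: pass to a limit along a maximizing sequence, repeat a local improvement with positive density, and compare two markings in a large cube. The notion of a swap and the use of neutral marks as a buffer also come from there. Periodic repetition of an improvement and comparison in a large cube are classical devices for ground states in statistical physics; see \cite{schrader,GT,suto} for results of this kind. Compactness of joint laws with one fixed marginal is familiar from optimal transport, and \cite{huesmann} uses it in a stationary setting. Our contribution is to arrange these devices so that they cope with random, unbounded ranges of interaction. No result of these papers is used below.

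Section \ref{modelSec} recalls the model and states the theorems. Existence is proved in Section \ref{existSec}, and the equivalence in Section \ref{equivSec}.

\section{Model and main results}
\label{modelSec}

\subsection{Definitions}
The setting is that of \cite{BH}. Let $\M$ and $\M'$ be locally compact, second countable Hausdorff spaces. A \emph{base configuration} $\varphi$ is a locally finite subset of $\R^d$ whose points carry marks in $\M$. A \emph{marking} $\psi$ of $\varphi$ gives each point $x\in\varphi$ a further mark in $\M'$. Markings are viewed as counting measures on $\R^d\times\M\times\M'$. With the vague topology they form a metrizable, standard Borel space $\N$, and $\N^0$ is the subspace of those with a point at the origin $o$. The shift $S_y$ translates all points by $-y$. We put $Q_r=[-r/2,r/2]^d$ and write $\varphi(B)$ for the number of points in $B\subset\R^d$.

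Fix a stationary random base configuration $\Phi$ of intensity $\la\in(0,\infty)$. Let $\T(\Phi)$ be the class of stationary random markings $\Psi$ whose base configuration has the law of $\Phi$. That base configuration is again denoted by $\Phi$. The Palm expectation $\E^0$ is given by Campbell's formula
\begin{equation}\label{campbell}
\E\Big[\sum_{x\in\Phi\cap B}f(S_x\Psi)\Big]=\la|B|\,\E^0[f(\Psi)],\qquad f\ge0.
\end{equation}
In particular, a property that holds $\P^0$-almost surely at $o$ holds almost surely at all points of $\Phi$, and a given Lebesgue null set almost surely contains no point of $\Phi$.

A \emph{score function} is a measurable map $\xi$ from $\N^0$ either to $\{-\infty\}\cup[0,\infty)$ or to $[-\infty,0]$. For $x\in\varphi$ and bounded $B\subset\R^d$, we write
$$\xi_x(\psi)=\xi(S_x\psi),\qquad \xi_B(\psi)=\sum_{x\in\varphi\cap B}\xi_x(\psi).$$
A marking is \emph{admissible} if all its scores are finite. In score differences, $(-\infty)-(-\infty)=0$.

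\subsubsection{Intensity-optimality}
For $\Psi\in\T(\Phi)$, put $\g(\Psi)=\E[\xi_{Q_1}(\Psi)]=\la\E^0[\xi(\Psi)]$. This is $-\infty$ unless $\Psi$ is almost surely admissible. We call $\Psi$ \emph{intensity-optimal} if $\g(\Psi)$ equals $\gopt=\sup_{\Psi'\in\T(\Phi)}\g(\Psi')$.

\subsubsection{Local optimality}
An admissible marking $\psi$ of $\varphi$ is \emph{locally optimal} if
$$\sum_{x\in\varphi}\big(\xi_x(\sigma)-\xi_x(\psi)\big)\le0$$
for every marking $\sigma$ of $\varphi$ that differs from $\psi$ at finitely many points and for which the positive terms of this series have a finite sum. A random marking is locally optimal if this holds almost surely.

In \cite{BH}, the restriction to admissible markings is announced before the two definitions and is used in the proof of Theorem 2.3. It cannot be omitted. Indeed, let $\M'=\{0,1\}$, and let a point score $0$ if its mark is $0$ and $-\infty$ otherwise. Then the constant marking $1$ has no modification with summable positive terms other than itself, yet it is not intensity-optimal.

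\subsection{Results}
A family in $\T(\Phi)$ is \emph{$\M'$-tight} if the Palm laws of the $\M'$-mark at $o$ are tight. An \emph{integrable majorant} of a function $f$ on $\N^0$ is a measurable function $\ol f\ge0$ of the base configuration such that $\E^0[\ol f(\Phi)]<\infty$ and $|f(\psi)|\le\ol f(\varphi)$ for all admissible markings $\psi$ of $\P^0$-almost every $\varphi$. Measurable functions $\xi^\e\colon\N^0\to\R$, $\e>0$, form a \emph{continuous approximation} of $\xi$ if
\begin{enumerate}
\item $\xi^\e(\psi)\downarrow\xi(\psi)$ as $\e\downarrow0$, for each admissible $\psi\in\N^0$;
\item for each $\e>0$ and $\Psi\in\T(\Phi)$, the function $\xi^\e$ is $\P^0$-almost surely continuous at $\Psi$.
\end{enumerate}

\begin{theorem}[Existence]\label{existThm}
Suppose that
\begin{enumerate}
\item[{\bf(C)}] the admissible markings form a closed set, or $\xi$ is upper semicontinuous;
\item[{\bf(A)}] $\xi$ has a continuous approximation in which each $\xi^\e$ has an integrable majorant;
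\item[{\bf(T)}] $\{\Psi\in\T(\Phi):\g(\Psi)\ge c\}$ is $\M'$-tight for each $c\in\R$.
\end{enumerate}
Then an intensity-optimal marking exists.
\end{theorem}

We turn to stabilization. A \emph{radius} is a measurable map $R\colon\N^0\to[0,\infty)$ that depends only on the base configuration and on the $\M'$-mark at $o$. Given a radius $R$, or a family of radii $R^\e$, $\e>0$, define the \emph{domains}
$$D_x(\psi)=x+Q_{R(S_x\psi)},\qquad D_x^\e(\psi)=x+Q_{R^\e(S_x\psi)}.$$
Thus the domain of $x$ is not affected by the $\M'$-marks of other points. The radii are called \emph{internally}, \emph{externally} or \emph{strongly stabilizing} if, for almost every base configuration $\varphi$, the respective property below holds for all markings $\psi,\sigma$ of $\varphi$ and all $x,z\in\varphi$.
\begin{enumerate}
\item[{\bf(I)}] If $\sigma$ agrees with $\psi$ on $D^\e_x(\psi)$, then $|\xi_x(\sigma)-\xi_x(\psi)|\le\e$.
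\item[{\bf(E)}] If $\sigma$ differs from $\psi$ only at $z$, then $\sum_{y\in\varphi\setminus D^\e_z(\psi)}|\xi_y(\sigma)-\xi_y(\psi)|\le\e$.
\item[{\bf(S)}] If $x\notin D_y(\psi)\cup D_y(\sigma)$ for every point $y$ at which $\sigma$ and $\psi$ differ, then $\xi_x(\sigma)=\xi_x(\psi)$.
\end{enumerate}
By \eqref{campbell}, these follow from the Palm formulations in \cite{BH}. Only rational $\e$ will be used, so one null set serves for all $\e$.

\begin{theorem}[Intensity-optimal markings are locally optimal]\label{equiv1Thm}
Suppose that $\xi$ has a radius satisfying {\bf(S)}, or radii satisfying {\bf(I)} and {\bf(E)}. If $\gopt$ is finite, then each intensity-optimal marking is locally optimal.
\end{theorem}

For the converse we need a way to combine two markings. A mark in $\M'$ is \emph{neutral} if, in any marking, assigning it to a point gives that point a non-negative score and lowers no other score. A measurable function $\ol\xi\ge0$ of the base configuration is a \emph{score difference majorant} if the following holds for almost every $\varphi$. Whenever $\psi,\psi'$ are admissible markings of $\varphi$, and $\sigma$ agrees with $\psi$ on a Borel set $B$ and with $\psi'$ off $B$, we have
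\begin{equation}\label{majorant}
|\xi_x(\sigma)-\xi_x(\psi)|\le\ol\xi(S_x\varphi)\qquad\text{for all }x\in\varphi\cap B.
\end{equation}

\begin{theorem}[Locally optimal markings are intensity-optimal]\label{equiv2Thm}
Suppose that $\xi$ has radii satisfying {\bf(I)} and {\bf(E)}, and that either
\begin{enumerate}
\item $\xi$ has values in $\{-\infty\}\cup[0,\infty)$ and there is a neutral mark, or
\item $\xi$ has values in $[-\infty,0]$ and has a score difference majorant with $\E^0[\ol\xi(\Phi)]<\infty$.
\end{enumerate}
Then each locally optimal $\Psi\in\T(\Phi)$ is intensity-optimal.
\end{theorem}

Theorems \ref{existThm} and \ref{equiv1Thm} are \cite[Theorems 2.1 and 2.2]{BH}. Theorem \ref{equiv2Thm} contains \cite[Theorem 2.3]{BH}. The latter also assumes an integrable majorant $\ol\xi$ of $\xi$ in case (1), and in both cases it requires $\E^0[\ol\xi^{\,p}]<\infty$ and $\E^0[(R^\e)^{dp/(p-1)}]<\infty$ for some $p>1$.

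\subsection{Example}
In the thinning problem, the marks are $1$ (retained) and $0$ (deleted). A deleted grain scores $0$. A retained grain scores $-\infty$ if it overlaps another retained grain, and its volume otherwise. The mark $0$ is neutral. If every grain overlaps only finitely many others, then the smallest cube centered at a germ that contains the germs of all overlapping grains satisfies {\bf(I)} and {\bf(E)}. So this condition alone guarantees that every locally optimal stationary hard-core thinning has maximal volume fraction.

\section{Proof of existence}
\label{existSec}

We use the theorems of Prokhorov and Skorokhod \cite[Theorems 16.3 and 4.30]{fmp} in the following form. A tight sequence of laws on a Polish space has a subsequence that can be realized by almost surely convergent random elements.

\begin{proof}[Proof of Theorem \ref{existThm}]
We may assume that $\gopt>-\infty$, as otherwise every marking is intensity-optimal. Conditioning on $\Phi\ne\emptyset$ multiplies all intensities by the same constant and leaves Palm laws unchanged. So we may also assume that $\Phi$ is almost surely non-empty, and hence infinite. Choose $\Psi_n\in\T(\Phi)$ with $-\infty<\g(\Psi_n)\uparrow\gopt$. These markings are admissible, and they are $\M'$-tight by {\bf(T)}.

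\emph{The limit.} List the atoms of $\Psi_n$ as $Z_n=(X_{n,i},M_{n,i},M'_{n,i})_{i\ge1}$ with $|X_{n,1}|\le|X_{n,2}|\le\cdots$, breaking ties lexicographically. The law of $(X_{n,i},M_{n,i})_{i\ge1}$ does not depend on $n$. For compact $K\subset\M'$ and $r>0$, formula \eqref{campbell} gives
$$\P(M'_{n,i}\notin K)\le\P(X_{1,i}\notin Q_r)+\la r^d\,\P^0(\text{the mark of $o$ in $\Psi_n$ is not in }K).$$
Choosing first $r$ and then $K$, we see that every coordinate of $Z_n$ is tight. Hence $(Z_n)$ is tight in the countable product space. After passing to a subsequence, we may assume that $Z_n$ converges almost surely, coordinate by coordinate, to some $(X_i,M_i,M'_i)_{i\ge1}$. The sequence $(X_i,M_i)_{i\ge1}$ has the common law of the sequences $(X_{n,i},M_{n,i})_{i\ge1}$. Thus the limit lists a marking $\Psi$ whose base configuration has the law of $\Phi$.

Since $|X_k|\to\infty$ and $|X_{n,i}|\ge|X_{n,k}|$ for $i\ge k$, only finitely many indices $i$ are needed to list the points of $\Psi_n$ in a given bounded set, uniformly for large $n$. Consequently, almost surely,
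\begin{equation}\label{vague}
S_{y_n}\Psi_n\to S_y\Psi\quad\text{vaguely, whenever }y_n\to y.
\end{equation}
With $y_n\equiv y$, this shows that $\Psi$ inherits stationarity from the $\Psi_n$. So $\Psi\in\T(\Phi)$.

\emph{The scores.} We claim that almost surely, for every $i$,
\begin{equation}\label{usc}
\limsup_{n\to\infty}\xi(S_{X_{n,i}}\Psi_n)\le\xi(S_{X_i}\Psi).
\end{equation}
If $\xi$ is upper semicontinuous, this follows from \eqref{vague}. Otherwise, $\Psi$ is admissible by {\bf(C)} and \eqref{vague}. Since $\Psi\in\T(\Phi)$, each $S_{X_i}\Psi$ is almost surely a continuity point of $\xi^\e$. As $\xi\le\xi^\e$ on admissible markings, the left side of \eqref{usc} is at most $\xi^\e(S_{X_i}\Psi)$. Letting $\e\downarrow0$ proves the claim.

\emph{The intensity.} Put $H_n=\xi_{Q_1}(\Psi_n)$ and $H=\xi_{Q_1}(\Psi)$. Almost surely no $X_i$ lies on $\partial Q_1$, so for large $n$ these two finite sums run over the same indices. By \eqref{usc}, $\limsup_nH_n\le H$. Summing the majorant of $\xi^1$ over the points of $\Psi_n$ in $Q_1$ gives an integrable variable $W_n\ge H_n$ whose law does not depend on $n$. For $t>0$, we have $H_n\le\min(H_n,t)+(W_n-t)_+$, so Fatou's lemma yields
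$$\gopt=\lim_{n\to\infty}\E[H_n]\le\E[\min(H,t)]+\E[(W_1-t)_+].$$
Hence $H>-\infty$ almost surely, so that $\Psi$ is admissible. Letting $t\to\infty$ gives $\gopt\le\E[H]=\g(\Psi)$.
\end{proof}

\section{Proof of equivalence}
\label{equivSec}

Both directions use the following form of {\bf(E)}. If $\psi$ and $\sigma$ agree off a finite set $A$, and $B$ contains $D^\e_z(\psi)$ for all $z\in A$, then
\begin{equation}\label{ext}
\sum_{x\in\varphi\setminus B}|\xi_x(\sigma)-\xi_x(\psi)|\le\e\,\#A.
\end{equation}
To see this, change the marks one at a time. When its turn comes, the point $z$ still has its mark from $\psi$, and hence its domain $D^\e_z(\psi)$.

\subsection{Intensity-optimality implies local optimality}
We first fix the size of an improvement. Let $\delta>0$ be rational and let $1\le a\le L$ be integers. Let $\psi$ be an admissible marking of $\varphi$, and let $\sigma$ be a marking of $\varphi$ that differs from $\psi$ exactly on a finite, non-empty set $A\subset Q_a$. We call $\sigma$ a \emph{$(\delta,a,L)$-swap} of $\psi$ if
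\begin{equation}\label{gain}
\xi_{Q_a}(\sigma)\ge\xi_{Q_a}(\psi)+3\delta
\end{equation}
and, according to the stabilization assumed,
\begin{align}
&\text{under {\bf(S)}:}&&a=L,\qquad D_z(\psi)\cup D_z(\sigma)\subset Q_L\ \ (z\in A);\label{swapS}\\
&\text{under {\bf(I)}, {\bf(E)}:}&&D^{\delta/\#A}_z(\psi)\subset Q_a\ \ (z\in A),\qquad D^{\delta/\varphi(Q_a)}_x(\sigma)\subset Q_L\ \ (x\in\varphi\cap Q_a).\label{swapIE}
\end{align}

\begin{lemma}[Choice of a swap]\label{swapLem}
If an admissible $\Psi\in\T(\Phi)$ is not locally optimal, then there are $\delta,a,L$, a Borel set $J\subset\N$ with $\P(\Psi\in J)>0$, and a Borel map $s\colon J\to\N$ such that $s(\psi)$ is a $(\delta,a,L)$-swap of $\psi$ for every $\psi\in J$.
\end{lemma}

\begin{proof}
Any $\sigma$ that violates the local optimality of $\psi$ is a swap: take $3\delta$ below its total gain, then $a$ large, and then $L$ large (or $L=a$ under {\bf(S)}). For each of the countably many triples $(\delta,a,L)$, the pairs $(\psi,\sigma)$ in which $\sigma$ is a swap of $\psi$ form a Borel set. By the measurable selection theorem \cite[Theorems 18.1 and 21.10]{kechris}, a Borel subset of a product of standard Borel spaces has a universally measurable projection, and on that projection a universally measurable section. For some triple, the projection has positive probability under the law of $\Psi$. Removing a null set makes the projection and the section Borel.
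\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv1Thm}]
Let $\Psi$ be intensity-optimal. Since $\g(\Psi)$ is finite, $\Psi$ is admissible. Suppose that it is not locally optimal. Take $\delta,a,L,J,s$ from Lemma \ref{swapLem}, and put $p=\P(\Psi\in J)>0$.

For $k\in\Z^d$, call $Lk+Q_L$ the \emph{cell} $k$ and $Lk+Q_a$ its \emph{core}. Almost surely no point lies on the boundary of a cell. The cell $k$ is \emph{active} if $S_{Lk}\Psi\in J$, and then its swap is $S_{-Lk}\,s(S_{Lk}\Psi)$. This swap changes marks only in the core. For $\Lambda\subset\Z^d$, let $\Psi^\Lambda$ arise from $\Psi$ by making these changes in all active cells $k\in\Lambda$, and put $\Psi^*=\Psi^{\Z^d}$. The law of $\Psi^*$ is invariant under shifts in $L\Z^d$. We show below that
\begin{equation}\label{goal}
\E\big[\xi_{Q_L}(\Psi^*)-\xi_{Q_L}(\Psi)\big]\ge\delta p.
\end{equation}
This suffices. By \eqref{goal} and periodicity, $\Psi^*$ is admissible. If $U$ is independent and uniform on $Q_L$, then $S_U\Psi^*\in\T(\Phi)$, and periodicity gives
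$$\g(S_U\Psi^*)=L^{-d}\,\E[\xi_{U+Q_L}(\Psi^*)]=L^{-d}\,\E[\xi_{Q_L}(\Psi^*)]>\g(\Psi),$$
a contradiction.

\emph{Under} {\bf(S)}. By \eqref{swapS}, the changes made in other cells do not affect the scores in $Q_L$. So $\xi_{Q_L}(\Psi^*)=\xi_{Q_L}(\Psi^{\{0\}})$, and \eqref{goal} follows from \eqref{gain}.

\emph{Under} {\bf(I)} \emph{and} {\bf(E)}. If the cell $0$ is active, then $\Psi^*$ agrees with $s(\Psi)$ on $Q_L$. By {\bf(I)} and \eqref{swapIE}, we then have $\xi_{Q_a}(\Psi^*)\ge\xi_{Q_a}(s(\Psi))-\delta$. With \eqref{gain}, this gives
$$\xi_{Q_L}(\Psi^*)-\xi_{Q_L}(\Psi)\ge2\delta\,\one\{\Psi\in J\}-F(\Z^d),$$
where $C$ is the union of the cores of all active cells and
$$F(\Lambda)=\sum_{x\in\Phi\cap Q_L\setminus C}|\xi_x(\Psi^\Lambda)-\xi_x(\Psi)|.$$
It remains to show that $\E[F(\Z^d)]\le\delta p$.

For finite $\Lambda$, carry out the swaps one cell after another. By \eqref{ext} and \eqref{swapIE},
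$$\sum_{x\in\Phi\setminus C}|\xi_x(\Psi^\Lambda)-\xi_x(\Psi)|\le\delta\,\#\{k\in\Lambda:k\text{ is active}\}.$$
By stationarity, the points of the cell $k$ contribute $\E[F(\Lambda-k)]$ to the expectation of the left side. Hence $\sum_{k\in\Z^d}\E[F(\Lambda-k)]\le\delta p\,\#\Lambda$. Take $\Lambda=\{k:|k|_\infty\le n^2+n\}$ and consider only the terms with $|k|_\infty\le n^2$. The smallest of them provides a set $\Lambda_n=\Lambda-k$ with
$$\Lambda_n\supset\{-n,\dots,n\}^d\qquad\text{and}\qquad\E[F(\Lambda_n)]\le(1+1/n)^d\,\delta p.$$
On any bounded set, $\Psi^{\Lambda_n}$ agrees with $\Psi^*$ for large $n$. So $F(\Lambda_n)\to F(\Z^d)$ by {\bf(I)}, and Fatou's lemma gives $\E[F(\Z^d)]\le\delta p$.
\end{proof}

\subsection{Local optimality implies intensity-optimality}
The idea is to copy into a large cube those marks of a competitor that have small domains.

\begin{proof}[Proof of Theorem \ref{equiv2Thm}]
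Let $\Psi\in\T(\Phi)$ be locally optimal and let $\Psi'\in\T(\Phi)$ be admissible. We have to show that $\g(\Psi')\le\g(\Psi)$. Realize $\Psi$ and $\Psi'$ as markings of the same $\Phi$, conditionally independent given $\Phi$. This description determines their joint law and is preserved by shifts. So the pair is stationary and \eqref{campbell} applies to it.

Fix $\e>0$ and $r>L>0$. Call $x\in\Phi$ \emph{good} if $R^\e(S_x\Psi')\le L$. Let $G$ be the set of good points in $Q_r$, and put $B=Q_{r+L}$. Then $D^\e_x(\Psi')\subset B$ for all $x\in G$. In case (1), let $\tau$ be $\Psi$ with all marks in $B$ made neutral. In case (2), let $\tau=\Psi$. Finally, let $\sigma$ agree with $\Psi'$ on $G$ and with $\tau$ elsewhere.

The marking $\sigma$ differs from $\Psi$ at finitely many points. By \eqref{ext} and the admissibility of $\Psi$, the positive parts of the differences $\xi_x(\sigma)-\xi_x(\Psi)$ are summable, so local optimality applies to $\sigma$. Outside $B$, passing from $\Psi$ to $\tau$ lowers no score. Passing from $\tau$ to $\sigma$ changes the scores outside $B$ by at most $\e\,\#G$ in total, by \eqref{ext} with the domains $D^\e_z(\sigma)=D^\e_z(\Psi')$, $z\in G$. Therefore
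\begin{equation}\label{compare}
\xi_B(\sigma)\le\xi_B(\Psi)+\e\,\Phi(Q_r).
\end{equation}

\emph{Neutral marks.} The points of $B\setminus G$ are neutral in $\sigma$, so their scores are non-negative. Let $\rho$ be $\Psi'$ with the marks in $B\setminus G$ made neutral. Then $\sigma$ agrees with $\rho$ on $B$. For $x\in G$, property {\bf(I)} and neutrality give $\xi_x(\sigma)\ge\xi_x(\rho)-\e\ge\xi_x(\Psi')-\e$. Thus \eqref{compare} yields
$$\xi_G(\Psi')\le\xi_B(\Psi)+2\e\,\Phi(Q_r).$$
Take expectations, divide by $r^d$ and let $r\to\infty$ to obtain
$$\la\E^0[\xi(\Psi');\,o\text{ is good}]\le\g(\Psi)+2\e\la.$$
As $L\to\infty$, the left side increases to $\g(\Psi')$. Now let $\e\to0$.

\emph{Score difference majorant.} Call $x$ \emph{very good} if all points of $\Phi$ in $D^\e_x(\Psi')$, including $x$, are good. Let $V\subset G$ be the set of very good points in $Q_{r-L}$. For $x\in V$, the marking $\sigma$ agrees with $\Psi'$ on $D^\e_x(\Psi')$. So {\bf(I)} and \eqref{majorant} give
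$$\xi_x(\sigma)\ge\begin{cases}
\xi_x(\Psi')-\e&\text{if }x\in V,\\
\xi_x(\Psi')-\ol\xi(S_x\Phi)&\text{if }x\in G\setminus V,\\
\xi_x(\Psi)-\ol\xi(S_x\Phi)&\text{if }x\in B\setminus G.
\end{cases}$$
Inserting this into \eqref{compare} and using $\xi\le0$, we get
$$\xi_{Q_r}(\Psi')\le\xi_G(\Psi')\le\xi_G(\Psi)+2\e\,\Phi(Q_r)+\sum_{x\in\Phi\cap B\setminus V}\ol\xi(S_x\Phi).$$
The last sum has expectation $\la(r+L)^d\,\E^0[\ol\xi(\Phi)]-\la(r-L)^d\,\E^0[\ol\xi(\Phi);\,o\text{ is very good}]$. Take expectations, divide by $r^d$ and let $r\to\infty$ to obtain
$$\g(\Psi')\le\la\E^0[\xi(\Psi);\,o\text{ is good}]+2\e\la+\la\E^0[\ol\xi(\Phi);\,o\text{ is not very good}].$$
The domain $D^\e_o(\Psi')$ contains finitely many points, so $o$ is very good for all large $L$. As $L\to\infty$, the first term on the right tends to $\g(\Psi)$ by monotone convergence, and the last tends to $0$ by dominated convergence. Letting $\e\to0$ completes the proof.
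\end{proof}

\end{document}
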